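\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Quadratic Lower Bound for Universal Dynamical Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A qubit can be decoupled from an arbitrary environment to order $N$ by
$N^2+2N$ ideal $\pi$-pulses, using the quadratic sequences of West, Fong and
Lidar. The known lower bounds are linear in $N$, which leaves open whether far
fewer pulses would do. We prove that every sequence of Pauli pulses of order
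$N$, whatever its timing, contains at least $cN^2$ pulses, where $c>0$ is an
absolute constant. Quadratic decoupling is therefore optimal up to a constant
factor. The proof expresses decoupling through the signature of a piecewise
linear path, and tests it against localized one forms along the signature path.
\end{abstract}

\noindent MSC 2020: 81Q93 (primary), 60L10, 68R15 (secondary)

\smallskip
\noindent Keywords: Dynamical decoupling; Signature; Almost invariant subspaces

\section{Introduction}

In 1950, E.~Hahn \cite{Hahn} showed that one well-timed pulse reverses the
dephasing of a spin in a static field. Half a century later, L.~Viola,
E.~Knill and S.~Lloyd \cite{VKL} developed this effect into a general method of
protecting a quantum system from its environment, known as \textit{dynamical
decoupling}. A sequence of pulses spread over a time $\tau$ has \textit{order}
$N$ if it reduces the effect of every environment to $O(\tau^{N+1})$. Each pulse
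takes time and introduces errors of its own, so it is a basic problem to find
how many pulses order $N$ requires.

In 2005, K.~Khodjasteh and D.~Lidar \cite{KL} reached order $N$ for a qubit with
about $4^N$ pulses. In 2007, G.~Uhrig \cite{Uhrig} found that in a model of pure
dephasing it suffices to apply $N$ pulses, at the times
$\tau\sin^2\frac{j\pi}{2N+2}$. W.~Yang and R.~Liu \cite{YL} proved that the same
sequence works for every dephasing environment. In 2010, J.~West, B.~Fong and
D.~Lidar \cite{WFL} treated general decoherence by nesting two Uhrig sequences
about different axes. Their scheme, called \textit{quadratic dynamical
decoupling}, has $(N+1)^2$ intervals between pulses. Proofs that it has order
$N$ were given by Z.~Wang and R.~Liu \cite{WL} for even $N$, and in general by
W.~Kuo and D.~Lidar \cite{KuoL} and by L.~Jiang and A.~Imambekov \cite{JI}.

Much less is known in the opposite direction. Counting sign changes shows that
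Uhrig's sequence is optimal for dephasing. The quadratic scheme was described in
\cite{WFL} as near-optimal, with the support of computations at small order.
To our knowledge, however, no lower bound growing faster than $N$ has been
proved. Such a bound cannot come from the terms which are linear in the
coupling, since these can be cancelled by $O(N)$ pulses (see \cite{KM} and
Example \ref{ex:linear}). Nor does it follow from counting equations: the
quadratic scheme satisfies exponentially many.

In this paper we determine the order of growth. If $m(N)$ denotes the least
number of Pauli pulses in a sequence of order $N$, we show that
\[
cN^2\leqslant m(N)\leqslant N^2+2N
\]
for an absolute constant $c>0$. The lower bound is the new part. It places no
restriction on the timing, the symmetry or the nesting of the pulses.

Our method comes from the reconstruction of a path from its signature. Building
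on work of Y.~Le Jan and Z.~Qian \cite{LQ}, X.~Geng \cite{Geng} lifted a path to
its signature path and integrated localized one forms along the lift, in order
to read off its route through a family of cells. The remaining parameters of his
construction are fixed by waiting for a monotone quantity to stabilize. We use
both ideas in a setting where only $N$ levels of the signature are available.
We also use a theorem on almost invariant subspaces \cite{BL,Wagner,KP} and a
marker construction of the kind familiar from symbolic dynamics \cite{Krieger}.
The versions we need are proved below.

Section 2 translates decoupling into conditions on a signature. Section 3 states
the result and outlines the argument. Section 4 introduces the functions that
serve as one forms, and Section 5 shows how far they can be localized. The lower
bound is proved in Section 6, and Section 7 discusses its scope.

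\section{Generalities on Dynamical Decoupling and the Signature}

Let $G=\{0,x,y,z\}$ be the Klein four-group, written additively. Let $\sigma_0$
be the identity and $\sigma_x,\sigma_y,\sigma_z$ the Pauli matrices. The relation
$\sigma_g\sigma_\alpha\sigma_g=\chi_\alpha(g)\sigma_\alpha$ defines characters
$\chi_\alpha$ of $G$, and $\chi_\alpha\chi_\beta=\chi_{\alpha+\beta}$. We have
$\chi_\alpha(g)=-1$ exactly when $\alpha$ and $g$ are nonzero and distinct.

\begin{defn}
A \textit{pulse sequence} consists of times $0<t_1<\cdots<t_m<1$ and pulses
$g_1,\dots,g_m\in G\setminus\{0\}$. Given Hermitian matrices $B_\alpha$
($\alpha\in G$) of a common size, let
$\mathsf H=\sum_\alpha\sigma_\alpha\otimes B_\alpha$ and
\[
\mathsf U(\tau)=e^{-i\tau(1-t_m)\mathsf H}\,\sigma_{g_m}\cdots
\sigma_{g_2}\,e^{-i\tau(t_2-t_1)\mathsf H}\,\sigma_{g_1}\,e^{-i\tau t_1\mathsf H},
\]
where the pulses act on the first tensor factor. The sequence has \textit{order}
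$N$ if, for every choice of the $B_\alpha$, there are matrices
$\mathsf U_B(\tau)$ with
\[
\mathsf U(\tau)=\sigma_{g_m}\cdots\sigma_{g_1}\otimes\mathsf U_B(\tau)
+O(\tau^{N+1})\quad\text{as }\tau\to0.
\]
\end{defn}

Simultaneous pulses can be merged, and pulses at the times $0$ and $1$ do not
affect the order. The known upper bound reads as follows.

\begin{thm}[\cite{WFL,WL,KuoL,JI}]\label{thm:qdd}
For every $N\geqslant1$ there is a pulse sequence of order $N$ with at most
$N^2+2N$ pulses.
\end{thm}

Put $M=m+1$, $t_0=0$, $t_M=1$ and $I_j=(t_j,t_{j+1})$. The \textit{frame} on
$I_j$ is $\gamma_j=g_1+\cdots+g_j$. Let $f_\alpha$ be the function equal to
$\chi_\alpha(\gamma_j)$ on $I_j$, so that $f_0=1$ and
$f_\alpha f_\beta=f_{\alpha+\beta}$. The primitives of these four functions form
a piecewise linear path in $\mathbb R^4$. Its \textit{signature path} has
coordinates
\[
S^w_t=\int_{0<s_1<\cdots<s_n<t}f_{\alpha_1}(s_1)\cdots f_{\alpha_n}(s_n)\,
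ds_1\cdots ds_n,
\]
indexed by the words $w=\alpha_1\cdots\alpha_n$ over $G$. We write $|w|=n$ and
$\bar w=\alpha_1+\cdots+\alpha_n$, and set $S^w_t=1$ for the empty word. The
shuffle product formula \cite{Ree} states that $S^u_tS^v_t$ is the sum of
$S^w_t$ over the shuffles $w$ of $u$ and $v$.

\begin{prop}\label{prop:order}
A pulse sequence has order $N$ if and only if $S^w_1=0$ for all words with
$|w|\leqslant N$ and $\bar w\neq0$.
\end{prop}

\begin{proof}
Moving all pulses to the left gives
$\mathsf U=\sigma_{g_m}\cdots\sigma_{g_1}\widetilde{\mathsf U}$, where
$\widetilde{\mathsf U}$ is the propagator over $[0,1]$ of
$\tau\sum_\alpha f_\alpha(t)\sigma_\alpha\otimes B_\alpha$. Hence
\[
\widetilde{\mathsf U}=\sum_{n\geqslant0}(-i\tau)^n\sum_{w=\alpha_1\cdots\alpha_n}
S^w_1\ \sigma_{\alpha_n}\cdots\sigma_{\alpha_1}\otimes
B_{\alpha_n}\cdots B_{\alpha_1}.
\]
The product $\sigma_{\alpha_n}\cdots\sigma_{\alpha_1}$ is a nonzero multiple of
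$\sigma_{\bar w}$, which proves sufficiency. For necessity, note that a
noncommutative polynomial vanishing on all Hermitian matrices of a given size
vanishes on all complex matrices of that size. If this holds for every size,
then its coefficients are zero, as one sees by letting the variables act by left
multiplication on a truncated tensor algebra.
\end{proof}

\begin{example}\label{ex:linear}
The words $0\cdots0\alpha$ give
\begin{equation}\label{eq:moments}
\int_0^1f_\alpha(t)\,t^i\,dt=0\qquad(\alpha\neq0,\ 0\leqslant i<N).
\end{equation}
Thus each such $f_\alpha$ changes sign at least $N$ times, and $m\geqslant N$.
On the other hand, Alon's necklace splitting theorem \cite{Alon} divides the $N$
measures $t^i\,dt$ equally among four owners with at most $3N$ cuts. Taking the
owners to be the four frames, we can satisfy (\ref{eq:moments}) with at most
$3N$ pulses.
\end{example}

\section{Main Idea of the Proof}

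Our goal is the following theorem.

\begin{thm}\label{thm:main}
Every pulse sequence of order $N$ has at least $N^2/(2\cdot10^9)$ pulses.
Consequently $m(N)=\Theta(N^2)$.
\end{thm}

The rest of this section is an informal outline. The conditions
(\ref{eq:moments}) test $f_\alpha$ against polynomials in time. Proposition
\ref{prop:order} allows us to test it against polynomials in all the
coordinates of the signature path. If such a polynomial is supported in a set
$Q$, then multiplying its square by polynomials in time shows that $f_\alpha$
must change sign about $N$ times \textit{within} $Q$.

We take $Q$ to be the set of places around which a given pattern of about $h$
pulses occurs. If the pattern is not periodic, its occurrences are about $h$
pulses apart. If it is periodic, one period changes the frame by a single
element of $G$. Since $G$ is not cyclic, some $f_\alpha$ with $\alpha\neq0$ is
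insensitive to this change. In both cases one expects at least $h$ pulses
between sign changes, and hence $m\gtrsim hN$.

The difficulty is to localize at a pattern of length $h$ with polynomials of
degree $O(h)$, knowing nothing about the pulse times. We do not construct such
polynomials. Instead we prove that the space of polynomials of degree $D$ is
almost invariant under moving by one pulse. The error is bounded by the increase
of its dimension from degree $D-2$ to degree $D$. When this increase is
relatively small, the space nearly splits according to the patterns, and a near
splitting is enough for the sign argument. Finally, $D$ is chosen at a scale
where the dimension grows slowly.

One complication is that the polynomials need not distinguish a pattern from its
mirror image. We therefore keep track of the direction in which a pattern is
read, and treat this direction as one more sign.

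From now on we fix a pulse sequence of order $N\geqslant2$. Recall that
$m\geqslant N$.

\section{Extended Signatures along the Signature Path}

\subsection{Polynomial Functions}

For a word $w$, let $F_w(t)=f_{\bar w}(t)S^w_t$. This function is a polynomial
on each $I_j$. Define
\[
E_D=\operatorname{span}\{F_w:\ |w|\leqslant D\}.
\]
We write $\partial$ for differentiation on each $I_j$ separately, and put
\[
(J_\alpha F)(t)=f_\alpha(t)\int_0^tf_\alpha(s)F(s)\,ds.
\]
Clearly $\partial J_\alpha F=F$. The integrals of $f_\alpha F$ with $F\in E_D$
are integrals of polynomial one forms along the signature path, that is,
extended signatures in the terminology of \cite{LQ,Geng}.

\begin{lem}\label{lem:algebra}
(1) We have $1\in E_0$, $t\in E_1$ and $E_DE_{D'}\subset E_{D+D'}$.

(2) For $D\geqslant1$, we have $\partial E_D\subset E_{D-1}$ and
$J_\alpha E_{D-1}\subset E_D$.

(3) If $\alpha\neq0$ and $F\in E_{N-1}$, then $\int_0^1f_\alpha F\,dt=0$.
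\end{lem}

\begin{proof}
The one-letter word $0$ gives the function $t$. Every shuffle $w$ of $u$ and $v$
has $\bar w=\bar u+\bar v$, so (1) follows from the shuffle product formula.

Given $w$ and $\alpha$, put $\beta=\alpha+\bar w$. Then
\[
\int_0^tf_\alpha F_w\,ds=\int_0^tf_\beta(s)S^w_s\,ds=S^{w\beta}_t,
\qquad\overline{w\beta}=\alpha.
\]
Taking $t=1$ gives (3) by Proposition \ref{prop:order}. The same identity says
that $J_\alpha F_w=F_{w\beta}$, and hence $\partial F_{w\beta}=F_w$. As $\alpha$
runs over $G$ so does $\beta$, which proves (2).
\end{proof}

\subsection{Passing to the Ends of the Intervals}

We only need the values of these functions at the ends of the intervals. Let
\[
\mathcal X=\{(k,+):1\leqslant k\leqslant M\}\cup\{(k,-):0\leqslant k\leqslant M-1\},
\]
where $(k,+)$ stands for the right end of $I_{k-1}$ and $(k,-)$ for the left end
of $I_k$. For an \textit{end} $e=(k,\epsilon)$ we call $k$ its \textit{index}
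and $\epsilon=\epsilon(e)=\pm1$ its \textit{orientation}. Taking one-sided
limits turns a piecewise polynomial into a function on $\mathcal X$. For
instance, $t(k,\epsilon)=t_k$. Distinct ends of the same orientation have
distinct times.

Let $V_D\subset\mathbb R^{\mathcal X}$ be the image of $E_D$. Let $L_D$ be the
space of those functions in $E_D$ that are constant on each $I_j$. It embeds in
$V_D$. We write
\[
d(D)=\dim V_D,\qquad\ell(D)=\dim L_D\leqslant M.
\]
By Lemma \ref{lem:algebra}, $V_DV_{D'}\subset V_{D+D'}$ and $t\in V_1$. Since
$1,t,\dots,t^D$ belong to $V_D$, we have $d(D)>D$ for $D\leqslant N$.

\begin{prop}\label{prop:orth}
If $\alpha\neq0$ and $\phi\in V_N$, then
$\sum_{e\in\mathcal X}\epsilon(e)f_\alpha(e)\phi(e)=0$.
\end{prop}

\begin{proof}
If $\phi$ is the image of $F\in E_N$, the sum equals
$\int_0^1f_\alpha\,\partial F\,dt$. This vanishes by Lemma \ref{lem:algebra}.
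\end{proof}

To avoid boundary cases, put $g_0=x$ and extend $(g_k)$ to all integers with
period $M$. The auxiliary pulse $g_0$ is only a label, and it does not enter the
definition of the frames or of $V_D$. Write $g(k,\epsilon)=g_k$.

There are two natural involutions of $\mathcal X$. The first, $\iota$, exchanges
the two ends of each interval. The second, $\kappa$, exchanges $(k,+)$ with
$(k,-)$ for $1\leqslant k\leqslant m$, and $(M,+)$ with $(0,-)$. For
$e=(k,\epsilon)$ and $i\in\mathbb Z$, put
\[
e_i=(\iota\kappa)^ie=(k+\epsilon i,\epsilon),
\]
the index being read modulo $M$. We use the following operators on
$\mathbb R^{\mathcal X}$:
\[
\mathsf I\phi=\phi\circ\iota,\qquad\mathsf K\phi=\phi\circ\kappa,\qquad
(T\phi)(e)=\phi(e_1),\qquad(X_\alpha\phi)(e)=\chi_\alpha(g(e))\phi(e).
\]
Thus $T=\mathsf K\mathsf I$. Finally, let $\theta=t-t\circ\iota$. This is the
signed length of the interval, and
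\begin{equation}\label{eq:theta}
\epsilon(e)\theta(e)>0\qquad\text{for all }e\in\mathcal X.
\end{equation}
We identify a function on $\mathcal X$ with the operator of multiplication by it.

\section{The Localization}

Throughout this section $h\geqslant1$ is an integer.

\subsection{The Frames along the Occurrences of a Pattern}

\begin{defn}
The \textit{context of radius} $r$ of an end $e=(k,\epsilon)$ is the word
$(g_{k+\epsilon i})_{|i|\leqslant r}=(g(e_i))_{|i|\leqslant r}$. A
\textit{class of radius} $r$ is the set of all ends with a given context of
radius $r$.
\end{defn}

We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $p+p'$
with periods $p$ and $p'$ also has period $\gcd(p,p')$. It follows that if two
factors with periods $p$ and $p'$ overlap in at least $p+p'$ letters, then their
union has period $\gcd(p,p')$.

\begin{lem}\label{lem:character}
Let $Q$ be a class of radius $8h$. There are $\alpha\neq0$ and
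$\psi\in\{f_\alpha,\epsilon f_\alpha\}$ such that $\psi(e)=\psi(e')$ whenever the
indices of $e,e'\in Q$ differ by at most $2h$.
\end{lem}

\begin{proof}
Let $(c(i))_{|i|\leqslant8h}$ be the context of $Q$, and let $v$ be its part
with $|i|\leqslant4h$. Call $n\in[0,4h]$ admissible if $n=0$ or $n$ is a period
of $v$. If there is a positive admissible number, let $p$ be the least one and
let $g^*$ be the sum of any $p$ consecutive letters of $v$. Otherwise put
$g^*=0$. By the theorem of Fine and Wilf, $p$ divides every admissible $n$. So
for admissible $n$, any $n$ consecutive letters of $v$ have sum $0$ or $g^*$.
Choose $\alpha\neq0$ with $\chi_\alpha(g^*)=1$.

Let $e=(k,\epsilon)$ and $e'=(k',\epsilon')$ be in $Q$, and suppose that
$a=\epsilon(k'-k)$ satisfies $|a|\leqslant2h$. Comparing their contexts gives
\begin{equation}\label{eq:sym}
c(i)=c(a+\epsilon\epsilon'i)\qquad(|i|\leqslant6h).
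\end{equation}
Let $C(n)$ be the sum of $c(i)$ over $0\leqslant i<n$ if $n\geqslant0$, and over
$n\leqslant i<0$ if $n<0$. The frames at $e$ and $e'$ differ by the sum of the
pulses between them. This sum is $C(a)$ if $\epsilon'=\epsilon$, and $C(a+1)$ if
$\epsilon'=-\epsilon$.

If $\epsilon'=\epsilon$, then $|a|$ is admissible by (\ref{eq:sym}). Hence
$f_\alpha(e)=f_\alpha(e')$.

Now take two pairs with opposite orientations, giving numbers $a$ and $a'$. For
$|i|\leqslant4h$, two applications of (\ref{eq:sym}) give
$c(i)=c(a-i)=c(a'-a+i)$. Thus $|a'-a|$ is admissible, and
$C(a+1)+C(a'+1)\in\{0,g^*\}$. So $f_\alpha(e)f_\alpha(e')$ has the same value for
all such pairs. Take $\psi=\epsilon f_\alpha$ if this value is $-1$, and
$\psi=f_\alpha$ otherwise.
\end{proof}

\begin{example}
Suppose that the pulses alternate as $x,y,x,y,\dots$. Away from the boundary,
the ends $(k,\pm)$ with $k$ odd lie in one class, and their frames run through
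$0,x,z,y$ periodically. All of $f_x,f_y,f_z$ oscillate on this class, but
$\epsilon f_z$ is constant.
\end{example}

\begin{defn}
An interval $[k_1,k_2]$ of indices is \textit{coherent} if $k_2-k_1\leqslant2h$,
or if the word $g_{k_1-8h},\dots,g_{k_2+8h}$ has a period at most $2h$.
\end{defn}

\begin{cor}\label{cor:positive}
Suppose that the indices of the ends in $\Sigma\subset\mathcal X$ are covered by
$r$ coherent intervals. Then for each class $Q$ of radius $8h$ there are
$\alpha\neq0$ and a polynomial $q$ of degree less than $r$ such that
$\epsilon f_\alpha q(t)$ or $\epsilon\theta f_\alpha q(t)$ is positive on
$Q\cap\Sigma$.
\end{cor}

\begin{proof}
Subintervals of coherent intervals are coherent, so we may assume that the
intervals are disjoint. Let $\psi$ be given by Lemma \ref{lem:character}. We
claim that it is constant on the part of $Q$ in each interval. This is clear for
an interval of length at most $2h$. In an interval with period $p\leqslant2h$,
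changing the index of an end of $Q$ by $p$ within the interval keeps it in $Q$.
Any two such ends are therefore joined by a chain in $Q$ with steps at most
$2h$, and the claim follows.

Placing a simple root between consecutive intervals where necessary, we obtain
$q$ of degree less than $r$ with $\psi q(t)>0$ on $Q\cap\Sigma$. If
$\psi=\epsilon f_\alpha$ we are done. If $\psi=f_\alpha$ we use
(\ref{eq:theta}).
\end{proof}

\subsection{The Key Ingredient: Almost Invariance}

Fix $D\geqslant1$ and write $V=V_D$, $d=d(D)$, $\ell=\ell(D)$.

\begin{defn}
The \textit{defect} $\dft(A)$ of a linear operator $A$ on
$\mathbb R^{\mathcal X}$ is the codimension in $V$ of
$\{\phi\in V:A\phi\in V\}$.
\end{defn}

The defect of a linear combination or of a product of operators is at most the
sum of their defects.

For $g\neq0$, let $\Omega_g^\pm$ be the space of functions that are supported on
the ends with $g(e)=g$ and satisfy $\mathsf K\phi=\pm\phi$. Then
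$\mathbb R^{\mathcal X}$ is the direct sum of these six spaces. Let $P_g^\pm$ be
the corresponding projections.

\begin{lem}\label{lem:dim}
We have $\ell(D)+\ell(D-1)\leqslant d\leqslant2\ell+2$, and for each $g\neq0$,
\begin{equation}\label{eq:proj}
\dft(P_g^+)+\dft(P_g^-)\leqslant4\ell+4-2d.
\end{equation}
\end{lem}

\begin{proof}
The time takes different values at the two ends of an interval. So the sum
$L_D+tL_{D-1}\subset V$ is direct, which gives the lower bound for $d$. The upper
bound follows from (\ref{eq:proj}), since defects are nonnegative.

To prove (\ref{eq:proj}), write $s(\Omega)=\dim(V\cap\Omega)$. For any two
subspaces,
\begin{equation}\label{eq:super}
s(\Omega)+s(\Omega')\leqslant s(\Omega\cap\Omega')+s(\Omega+\Omega').
\end{equation}
For $\alpha\in G$, let
$\Omega^\alpha=\bigoplus_{g\neq0}\Omega_g^{\chi_\alpha(g)}$. This is the space of
functions with $\mathsf K\phi=X_\alpha\phi$.

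If $F\in E_D$, then $F-J_\alpha\partial F\in L_D$ by Lemma \ref{lem:algebra}.
Hence the image of $J_\alpha E_{D-1}$ in $V$ has dimension at least $d-\ell$. A
function in $J_\alpha E_{D-1}$ is $f_\alpha$ times a continuous function. It
therefore satisfies $\mathsf K\phi=X_\alpha\phi$ at all indices
$1\leqslant k\leqslant m$. The auxiliary pulse imposes one more linear
condition, and so
\[
s(\Omega^\alpha)\geqslant d-\ell-1\qquad(\alpha\in G).
\]

Now write $G=\{0,g,g',g''\}$. The values of the characters show that
\begin{align*}
\Omega^0\cap\Omega^g&=\Omega_g^+,&\Omega^0+\Omega^g&=\ker P_g^-,\\
\Omega^{g'}\cap\Omega^{g''}&=\Omega_g^-,&\Omega^{g'}+\Omega^{g''}&=\ker P_g^+.
\end{align*}
Applying (\ref{eq:super}) to these two pairs gives
\[
4(d-\ell-1)\leqslant s(\Omega_g^+)+s(\ker P_g^+)+s(\Omega_g^-)+s(\ker P_g^-).
\]
For a projection $P$ we have $\dft(P)=d-s(\operatorname{im}P)-s(\ker P)$. The
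right hand side is therefore $2d-\dft(P_g^+)-\dft(P_g^-)$, which proves
(\ref{eq:proj}).
\end{proof}

The two bounds on $d$ are close when $\ell$ grows slowly. To measure this, put
\[
\mathfrak s(D)=\ell(D)+D,\qquad
\eta(D)=\mathfrak s(D)-\mathfrak s(D-2)\quad(D\geqslant2).
\]
For the rest of the section we assume $D\geqslant2$ and write $\eta=\eta(D)$.
Thus $\ell(D-2)=\ell-\eta+2$.

\begin{prop}\label{prop:almost}
We have $\dft(X_\alpha)\leqslant6\eta$, $\dft(T^{\pm1})\leqslant8\eta$ and
$\dft(\theta)\leqslant8\eta$.
\end{prop}

\begin{proof}
Let $V'=L_D\oplus tL_{D-1}$. Then $d\geqslant\dim V'\geqslant2\ell-\eta+2$, so
the right hand side of (\ref{eq:proj}) is at most $2\eta$. The operators
$X_\alpha$ and $\mathsf K$ are linear combinations of the six projections. Their
defects are therefore at most $6\eta$.

Next we bound the defect of $\mathsf I$. By Lemma \ref{lem:dim}, $V'$ has
codimension at most $\eta$ in $V$. Since $t^2L_{D-2}\subset V$, the space
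\[
\Lambda=\{\lambda\in L_{D-2}:\ t^2\lambda\in V'\}
\]
has dimension at least $\ell-2\eta+2$. For $\lambda\in\Lambda$, write
$t^2\lambda=\lambda_0+t\lambda_1$ on $\mathcal X$, with $\lambda_0\in L_D$ and
$\lambda_1\in L_{D-1}$. Subtracting the values at the two ends of an interval
and dividing by its length gives $\lambda_1=(t+t\circ\iota)\lambda$. Hence
\[
\mathsf I(t\lambda)=\lambda_1-t\lambda\in V.
\]
Since $\mathsf I$ fixes $L_D$, it maps $L_D\oplus t\Lambda$ into $V$. This
subspace has codimension at most $(2\ell+2)-(2\ell-2\eta+2)=2\eta$. Thus
$\dft(\mathsf I)\leqslant2\eta$, and both $T=\mathsf K\mathsf I$ and
$T^{-1}=\mathsf I\mathsf K$ have defect at most $8\eta$.

Finally, $tV_{D-1}\subset V$. Lemma \ref{lem:dim} in degrees $D$ and $D-1$ gives
\[
\dft(t)\leqslant d(D)-d(D-1)\leqslant2\ell+2-2\ell(D-2)\leqslant2\eta.
\]
As an operator, $\theta=t-\mathsf I\,t\,\mathsf I$. Its defect is therefore at
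most $8\eta$.
\end{proof}

\subsection{Splitting along the Classes}

For subspaces $U,U'$, put $\dist(U,U')=\dim U+\dim U'-2\dim(U\cap U')$. The next
lemma is an averaged form of a known result on almost invariant subspaces; see
\cite{BL,Wagner,KP}.

\begin{lem}\label{lem:wagner}
Let a finite group $\Gamma$ act linearly on $\mathbb R^{\mathcal X}$, and
suppose that $\dist(V,\rho V)\leqslant\delta$ for all $\rho\in\Gamma$. Then there
is a $\Gamma$-invariant subspace $U$ with $\dist(U,V)\leqslant\delta$.
\end{lem}

\begin{proof}
Let $\Phi(U)$ be the average of $\dist(U,\rho V)$ over $\rho\in\Gamma$. Applying
(\ref{eq:super}) with $\rho V$ in place of $V$ gives
\[
\Phi(U+U')+\Phi(U\cap U')\leqslant\Phi(U)+\Phi(U').
\]
So the sum of two minimizers of $\Phi$ is a minimizer, and there is a unique
largest minimizer $U$. Since $\Phi$ is $\Gamma$-invariant, so is $U$. Therefore
$\dist(U,V)=\Phi(U)\leqslant\Phi(V)\leqslant\delta$.
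\end{proof}

\begin{prop}\label{prop:split}
There is a subspace $U\subset\mathbb R^{\mathcal X}$ with
$\dist(U,V)\leqslant1068\,h\eta$ which is stable under multiplication by the
indicator of each class of radius $12h$.
\end{prop}

\begin{proof}
Let $r=12h$. Let $\Gamma$ be the group of functions
\[
\rho(e)=\prod_{|i|\leqslant r}\chi_{\alpha_i}(g(e_i)),\qquad
\alpha_{-r},\dots,\alpha_r\in G,
\]
acting by multiplication. The $i$-th factor is the operator
$T^iX_{\alpha_i}T^{-i}$. The product telescopes:
\[
\rho=T^{-r}X_{\alpha_{-r}}TX_{\alpha_{-r+1}}T\cdots TX_{\alpha_r}T^{-r}.
\]
There are $4r$ factors $T^{\pm1}$ and $2r+1$ factors $X_\alpha$. By Proposition
\ref{prop:almost},
\[
\dft(\rho)\leqslant32r\eta+(12r+6)\eta\leqslant534\,h\eta.
\]
Since $\rho^2=1$, we have $\dist(V,\rho V)=2\dft(\rho)$, and Lemma
\ref{lem:wagner} applies. The characters of $G^{2r+1}$ span all functions on that
group. Hence $\Gamma$ spans all functions of the context of radius $r$.
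\end{proof}

If $Y$ is a union of classes of radius $12h$, we write $U_Y=\mathbf 1_YU$. This
is a subspace of $U$, and its dimension is additive in $Y$.

\section{The Lower Bound}

\subsection{Opening Gaps}

We first discard some classes, so that what remains is broken up by long gaps
wherever the pulses are not periodic. Let $h$ and $U$ be as in Proposition
\ref{prop:split}.

\begin{lem}\label{lem:Y}
There is a union $Y$ of classes of radius $12h$ with the following properties.

(1) $\dim U_Y\geqslant\frac15\dim U$.

(2) If $Y$ contains ends of a common orientation whose indices
$k_1<\cdots<k_r$ satisfy $k_{i+1}-k_i\leqslant h$ for all $i$, then $[k_1,k_r]$
is coherent.
\end{lem}

\begin{proof}
Call an end periodic if its context of radius $8h$ has a period at most $2h$.
Let $Y_0$ be the set of periodic ends. It has property (2): consecutive contexts
overlap in more than $4h$ letters, so by the theorem of Fine and Wilf their
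union has a period at most $2h$. If $\dim U_{Y_0}\geqslant\frac15\dim U$, we take
$Y=Y_0$.

Otherwise, mark each word of length $20h+1$ independently with probability
$1-2^{-1/h}$. Call an end marked if its context of radius $10h$ is marked. Let
$b(e)$ be the least $i\geqslant0$ for which $e_{-i}$ is marked, with
$b(e)=\infty$ if there is none, and put
\[
Y=\{e:\ h\leqslant b(e)<2h\}.
\]
This is a union of classes of radius $12h$.

Suppose that $e,e_j\in Y$ with $1\leqslant j\leqslant h$. Since
$b(e_j)\geqslant j$, the ends $e_1,\dots,e_j$ are unmarked, and so
$b(e_j)=b(e)+j$. Along a chain as in (2) it follows that $k_r-k_1<h$. Thus (2)
holds for every outcome of the marking.

Now let $e\notin Y_0$. The contexts of radius $10h$ of
$e_0,e_{-1},\dots,e_{-2h+1}$ are distinct. Indeed, a coincidence between those of
$e_{-i}$ and $e_{-i'}$ would make $|i-i'|$ a period of the context of radius $8h$
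of $e$. Hence $e\in Y$ with probability $\frac12\cdot\frac12$. The classes
outside $Y_0$ carry more than $\frac45$ of the dimension of $U$. So the
expectation of $\dim U_Y$ is at least $\frac15\dim U$, and some outcome
satisfies (1).
\end{proof}

\subsection{The Growth Inequality}

We now bring in the decoupling conditions, through Proposition \ref{prop:orth}.

\begin{prop}\label{prop:growth}
If $D\geqslant2$, $n\geqslant1$ and $2D+2n\leqslant N$, then
\[
d(D+n)\geqslant\frac{n\,d(D)}{12000\,\eta(D)}.
\]
\end{prop}

\begin{proof}
Keep the notation $V,d,\eta$ of Section 5.2 and let
$h=\lfloor d/(12000\eta)\rfloor$. It suffices to show that
$d(D+n)\geqslant n(h+1)$. This is clear if $h=0$, so assume $h\geqslant1$. Take
$U$ from Proposition \ref{prop:split} and $Y$ from Lemma \ref{lem:Y}.

\smallskip
\textit{Step 1: a large subspace supported in $Y$.} Let
\[
V^\circ=\{\phi\in V:\ \theta\phi\in V\text{ and }T^j\phi\in V
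\text{ for }1\leqslant j\leqslant h\}.
\]
Imposing these conditions one at a time and using Proposition
\ref{prop:almost}, we see that $V^\circ$ has codimension at most
$8(h+1)\eta\leqslant16h\eta$ in $V$. Hence $Z=U_Y\cap V^\circ$ has codimension at
most $1084\,h\eta$ in $U_Y$. On the other hand,
\[
\dim U_Y\geqslant\tfrac15(12000-1068)h\eta>2\cdot1084\,h\eta.
\]
Therefore
\begin{equation}\label{eq:half}
\dim Z>\tfrac12\dim U_Y.
\end{equation}
Let $\Sigma\subset Y$ be the set of ends at which some element of $Z$ is nonzero.

\smallskip
\textit{Step 2: the indices of $\Sigma$ cannot be covered by $2n$ coherent
intervals.} Suppose that they can. Let $\mathcal W$ be the span of the functions
\[
\epsilon f_\alpha\,q(t)\quad\text{and}\quad\epsilon\theta f_\alpha\,q(t)
\qquad(\alpha\neq0,\ \deg q<2n).
\]
For $W\in\mathcal W$, consider the symmetric bilinear form
\[
B_W(\phi,\phi')=\sum_{e\in\mathcal X}W(e)\phi(e)\phi'(e).
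\]
If $\phi,\phi'\in Z$, then $q(t)\phi\phi'$ and $q(t)(\theta\phi)\phi'$ belong to
$V_{2D+2n-1}\subset V_N$. By Proposition \ref{prop:orth}, every $B_W$ vanishes on
$Z\times Z$.

Let $Z'=\bigoplus_Q\mathbf 1_QZ$, where $Q$ runs over the classes of radius $8h$.
Then $Z\subset Z'\subset U_Y$. The summands have disjoint supports, so they are
mutually orthogonal for every $B_W$. By Corollary \ref{cor:positive}, for each
$Q$ some $W\in\mathcal W$ makes $B_W$ positive definite on $\mathbf 1_QZ$. The
determinant of $B_W$ on $\mathbf 1_QZ$ is thus a nonzero polynomial in $W$.
There are finitely many classes, so a single $W$ makes all these determinants
nonzero.

For this $W$ the form $B_W$ is nondegenerate on $Z'$ and vanishes on $Z\times Z$.
Hence $\dim Z\leqslant\frac12\dim Z'\leqslant\frac12\dim U_Y$, contradicting
(\ref{eq:half}).

\smallskip
\textit{Step 3: many gaps.} Call $e\in\Sigma$ \textit{exposed} if none of
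$e_{-1},\dots,e_{-h}$ lies in $\Sigma$. For each orientation $\epsilon$, list
the ends $(k,\epsilon)\in\Sigma$ in increasing order of $\epsilon k$, and cut the
list wherever two consecutive indices differ by more than $h$. By Lemma
\ref{lem:Y}, each resulting group lies in a coherent interval. Each group,
except possibly the first, begins with an exposed end.

If both orientations had fewer than $n$ exposed ends, there would be at most
$2n$ groups, contrary to Step 2. So there are $n$ exposed ends of a common
orientation.

\smallskip
\textit{Step 4: independent functions.} Choose $\phi\in Z$ which is nonzero at
every point of $\Sigma$. This is possible because a real vector space is not a
finite union of proper subspaces. Since $\phi\in V^\circ$, the functions
\[
t^i\,T^j\phi\qquad(0\leqslant i<n,\ 0\leqslant j\leqslant h)
\]
belong to $V_{D+n}$. We claim that they are linearly independent.

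Suppose that $\sum_jq_j(t)T^j\phi=0$, where the $q_j$ have degree less than $n$
and are not all zero. Let $j$ be the largest index with $q_j\neq0$, and let $e$
be one of the $n$ exposed ends from Step 3. At the end $e_{-j}$ we have
\[
(T^j\phi)(e_{-j})=\phi(e)\neq0,\qquad
(T^{j'}\phi)(e_{-j})=\phi(e_{j'-j})=0\quad(0\leqslant j'<j).
\]
Hence $q_j(t(e_{-j}))=0$. The $n$ ends $e_{-j}$ are distinct and have the same
orientation, so their times are distinct. Thus $q_j=0$, a contradiction. It
follows that $d(D+n)\geqslant n(h+1)$.
\end{proof}

\subsection{The Choice of Degree}

It remains to apply Proposition \ref{prop:growth} at a degree where
$\mathfrak s$ is stable. At the other scales $\mathfrak s$ grows at least
quadratically in any case.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $N=1$ follows from $m\geqslant N$, so let $N\geqslant2$. The function
$\mathfrak s$ is increasing. Since $d(D)\geqslant\max(\ell(D),D)$, Lemma
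\ref{lem:dim} gives
\[
\tfrac12\mathfrak s(D)\leqslant d(D)\leqslant2\mathfrak s(D)\qquad
(1\leqslant D\leqslant N).
\]
Put $c_0=1/(1.2\cdot10^7)$. We prove by induction that
\begin{equation}\label{eq:quad}
\mathfrak s(K)\geqslant c_0K^2\qquad
\text{for every power $K$ of $4$ with }K\leqslant N/2.
\end{equation}
This is clear for $K=1$ and $K=4$. Suppose that it holds for some $K\geqslant4$
with $8K\leqslant N$. If $\mathfrak s(4K)\geqslant16\,\mathfrak s(K)$, then it
holds for $4K$.

Otherwise, the $K/2$ numbers $\eta(K+2),\eta(K+4),\dots,\eta(2K)$ have sum
\[
\mathfrak s(2K)-\mathfrak s(K)\leqslant15\,\mathfrak s(K).
\]
So there is $D\in(K,2K]$ with $\eta(D)\leqslant30\,\mathfrak s(K)/K$. Since
$d(D)\geqslant\frac12\mathfrak s(K)$, we have $d(D)/\eta(D)\geqslant K/60$. Take
$n=2K$, so that $2D+2n\leqslant8K\leqslant N$. Proposition \ref{prop:growth}
gives
\[
2\mathfrak s(4K)\geqslant d(D+n)\geqslant\frac{2K^2}{720000}.
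\]
Therefore $\mathfrak s(4K)\geqslant c_0(4K)^2$, which proves (\ref{eq:quad}).

Finally, let $K$ be the largest power of $4$ not exceeding $N/2$, so that
$K>N/8$. Using $\ell(K)\leqslant m+1$ and $2\leqslant N\leqslant m$, we obtain
\[
\frac{c_0N^2}{64}\leqslant\mathfrak s(K)\leqslant m+1+\frac N2\leqslant2m.
\]
Hence $m\geqslant c_0N^2/128\geqslant N^2/(2\cdot10^9)$. Together with Theorem
\ref{thm:qdd}, this gives $m(N)=\Theta(N^2)$.
\end{proof}

\section{Final Remarks}

1. The difference between dephasing and general decoherence enters in Lemma
\ref{lem:character}, where we need a nontrivial character that is trivial on
$g^*$. For pure dephasing the group has two elements, no such character need
exist, and Uhrig's sequence has linear length. In terms of signatures,
Proposition \ref{prop:order} says that the four paths obtained by translating
the frames by elements of $G$ have the same signature up to level $N$. Making
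two such paths agree takes $N+1$ linear pieces, while making all four agree
takes $\Theta(N^2)$.

\smallskip
2. Theorem \ref{thm:main} determines the growth rate of $m(N)$, but not its
leading constant. We have not optimized our constant, and the bound improves on
the linear one only for very large $N$. Whether $m(N)/N^2$ tends to $1$ remains
open.

\smallskip
3. Suppose that a register of $r$ qubits is decoupled to order $N$ by pulses
that are tensor products of Pauli matrices. Coupling the environment to one
qubit at a time shows that each qubit receives at least $cN^2$ nontrivial
pulses. The nested sequences of \cite{WL,JI} use $(N+1)^{2r}$ intervals. Our
argument does not decide whether the exponent must grow with $r$.

\smallskip
4. The pulses in this paper are instantaneous $\pi$-rotations about three fixed
orthogonal axes, as in the quadratic scheme. This makes the decoupling
conditions scalar, so that the shuffle product applies. Rotations through
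arbitrary angles, and controls of bounded strength, are not covered.

\end{document}
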